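\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\MR}{\mathcal{R}}
\newcommand{\MF}{\mathcal{F}}
\newcommand{\iu}{\sqrt{-1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\sgn}{sign}

\title{The Homogeneous Complex Monge-Amp\`ere Equation Is the Only Elliptic Equation That Preserves $\C$-Convexity in a Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose $\MF(z,u,Du,D^2u)=0$ is a degenerate elliptic equation on $\C^n$, $n\geq2$. Suppose that in every $\C$-convex ring the Dirichlet problem with constant boundary values has a solution with $\C$-convex sublevel sets. We prove that, on functions with strongly $\C$-convex level sets, the equation is $\det(u_{i\bar j}+g(u)u_iu_{\bar j})=0$. This is the homogeneous complex Monge-Amp\`ere equation up to a relabeling of the level sets. No symmetry, homogeneity, concavity or differentiability of $\MF$ is assumed. The result is the converse of a theorem of J.~Hu, and it answers his question of which operators preserve $\C$-convexity.
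\end{abstract}

\section{Introduction}

\subsection{Earlier Research and Main Results}

Which equations pass the shape of the boundary of a ring on to the level sets of their solutions? The setting for this question is the following.

\begin{problem}[The Ring Problem]\label{prob}
Let $\Omega_0,\Omega_1$ be smoothly bounded domains with $\overline{\Omega_0}\subset\Omega_1$, let $\MR=\Omega_1\setminus\overline{\Omega_0}$, and let $c_0<c_1$. Find a continuous $\Phi:\overline\MR\to[c_0,c_1]$ such that
\begin{align*}
\MF[\Phi]:=\MF(z,\Phi,D\Phi,D^2\Phi)=0\quad&\text{in }\MR,\\
\Phi=c_k\quad&\text{on }\partial\Omega_k,\quad k=0,1.
\end{align*}
\end{problem}

The sublevel sets of $\Phi$ are $D_r=\Omega_0\cup\{\Phi<r\}$, for $r\in(c_0,c_1)$.

When $\Omega_0$ and $\Omega_1$ are convex, the sets $D_r$ are convex for a great many equations. Gabriel \cite{Ga} and Lewis \cite{Le} treated the Laplacian and the $p$-Laplacian, and Caffarelli and Spruck \cite{CS} treated semilinear equations. Infinite dimensional families of nonlinear equations are covered by the envelope method of \cite{BLS} and by the constant rank theorems of \cite{Ko,BGMX}. For the complex Monge-Amp\`ere equation see \cite{LLS}. Counterexamples for particular equations are given in \cite{MS,HNS,WX,Qi}, and \cite{Zh} is a recent survey.

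In several complex variables the corresponding notion is $\C$-convexity \cite{APS}.

\begin{definition}[$\C$-Convexity]
A domain in $\C^n$ is $\C$-convex if each of its sections by a complex line is connected and simply connected. The $2$-jet of a real function $v$ at a point is strongly $\C$-convex if $Dv\neq0$ and the real Hessian of $v$ is positive definite on $\ker\partial v$. A smooth bounded domain is strongly $\C$-convex if it has a defining function whose jets on the boundary are strongly $\C$-convex. If $\Omega_0$ and $\Omega_1$ are such domains, $\MR$ is called a $\C$-convex ring.
\end{definition}

Throughout, $n\geq2$. Lempert \cite{L85} proved that the pluricomplex Green function of a strongly $\C$-convex domain has strongly $\C$-convex sublevel sets. Hu obtained the result for rings.

\begin{theorem}[{Hu \cite[Theorem 1.9 and Sections 5, 6]{Hu}}]\label{thm:Hu}
Let $\MR$ be a $\C$-convex ring, and let $U$ be the continuous plurisubharmonic solution of $(\iu\partial\bar\partial U)^n=0$ with $U=k$ on $\partial\Omega_k$. Then the sublevel sets of $U$ are $\C$-convex. Moreover, $U$ is a uniform limit of smooth strictly plurisubharmonic functions $U_\nu$ which have the same boundary values and whose jets are all strongly $\C$-convex.
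\end{theorem}

In \cite[Section 1.1]{Hu} it is asked for which linear or nonlinear operators $\C$-convexity is inherited. To our knowledge, the question has not been decided for any other operator. We answer it for the following class.

\begin{definition}[Operators Preserving $\C$-Convexity]
An elliptic operator is a continuous real function $\MF(z,u,Du,D^2u)$, defined for $z\in\C^n$, $u\in\R$ and $Du\neq0$, which strictly increases when a positive definite matrix is added to the real Hessian $D^2u$. It preserves $\C$-convexity if, for every $\C$-convex ring and all $c_0<c_1$, Problem \ref{prob} has a viscosity solution with $\C$-convex sublevel sets.
\end{definition}

Very degenerate operators are allowed. Examples are the infinity Laplacian, any eigenvalue of the real or complex Hessian, and $\sup\{\tau: D^2u-\tau I\in F\}$ for any Dirichlet set $F$ of Harvey and Lawson \cite{HL}. Hessian equations are written in this last form. The equation of Theorem \ref{thm:Hu} is $\lambda_{\min}(u_{i\bar j})=0$.

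\begin{theorem}[Uniqueness of the Equation]\label{thm:main}
Let $\MF$ be an elliptic operator.
\begin{itemize}
\item[(i)] Suppose $\MF$ preserves $\C$-convexity. Then there is a continuous $g:\R\to[-\infty,\infty]$, finite on a dense open set, such that
\begin{align}\label{eq:sign}
\sgn\MF[v]=\sgn\det\big(v_{i\bar j}+g(v)v_iv_{\bar j}\big)
\end{align}
at every strongly $\C$-convex jet. Where $g=\pm\infty$, the right-hand side means $\pm1$.
\item[(ii)] Suppose \eqref{eq:sign} holds at every strongly $\C$-convex jet, with $g$ finite and continuous. Then $\MF$ preserves $\C$-convexity. The only solution of Problem \ref{prob} in a $\C$-convex ring is $\chi^{-1}(U)$, where $\chi''=g\chi'$ and $\chi(c_k)=k$.
\end{itemize}
In particular, an operator $\MF(z,Du,D^2u)$ preserves $\C$-convexity if and only if \eqref{eq:sign} holds with a real constant $g$.
\end{theorem}

Thus the shape of the level sets forces the equation to be independent of $z$, to involve only the complex Hessian, and to be invariant under holomorphic changes of coordinates.

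\begin{corollary}[Classical Operators]\label{cor}
\begin{itemize}
\item[(a)] No linear or quasilinear elliptic operator preserves $\C$-convexity. Neither does any operator which strictly increases whenever a nonzero positive semidefinite matrix is added to $D^2u$.
\item[(b)] On $\C^2$, an elliptic operator $\MF(D^2u)$ preserves $\C$-convexity if and only if it has the sign of $\lambda_{\min}(u_{i\bar j})$ at every real symmetric matrix.
\item[(c)] For each of the Laplace, $p$-Laplace $(1<p\leq\infty)$, Pucci and homogeneous complex $k$-Hessian $(k<n)$ equations, there is a $\C$-convex ring with the following property. For the solution with boundary values $0$ and $1$, some complex line meets $D_{1/2}$ in a disconnected set.
\end{itemize}
\end{corollary}

Since $\MF$ needs only to be continuous, we can also characterize the function $U$ without mentioning any equation.

\begin{theorem}[Uniqueness of the Interpolation]\label{thm:axiom}
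Suppose that to each $\C$-convex ring there is assigned a continuous $\Phi_\MR:\overline\MR\to[0,1]$, equal to $k$ on $\partial\Omega_k$, with $\C$-convex sublevel sets. Suppose that no function $\Phi_\MR-\lambda\,\Phi_{\MR'}\circ T$ has a strict interior local maximum, where $\lambda>0$ and $T$ is a holomorphic isometry of $\C^n$. Then $\Phi_\MR=U$ for every $\MR$.
\end{theorem}

The functions $U$ do satisfy these hypotheses, by Theorem \ref{thm:Hu} and the comparison principle.

\begin{remark}\label{rem}
The proof of Theorem \ref{thm:main}(i) is independent of Theorem \ref{thm:Hu}. From the $\C$-convexity of the sublevel sets it uses only that $D_{(c_0+c_1)/2}$ has connected sections by complex lines. Note that solvability for all $c_0<c_1$ is part of our definition. If the equation is invariant under $u\mapsto\lambda u+c$, $\lambda>0$, the values $0$ and $1$ suffice. Hu also asks about the geometric convexities of Harvey and Lawson; we do not treat those here.
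\end{remark}

\subsection{Main Ideas of the Proof}

To each jet we attach a number $\gamma$, which measures how far its second normal derivative exceeds the value required by the equation. In a thin ring, the sign of $\gamma$ decides in which direction the middle level set of the solution is displaced. Barriers turn this into an estimate for exact solutions. The transfer of a convexity defect by barriers is familiar from \cite{Wa} and \cite[Section 3]{Zh}. Thin rings are also used in \cite{Qi}, together with the Cauchy-Kowalevski theorem.

The new ingredient is that a strongly $\C$-convex domain, unlike a convex one, can have an arbitrarily narrow waist. With $w_1=x+\iu s$, the model is
\[
|w_2|^2+\dots+|w_n|^2+\frac{x^2}{\eta+\delta s^2}<1,\qquad\delta\text{ small and fixed},\quad \eta\to0 .
\]
The negative curvature along the $s$-axis is not seen by complex tangent vectors. A projective map bends this axis into a circle in $\C^n$. At the waist we can place a barrier whose complex tangent hyperplane is transversal to the axis. Suppose this barrier pushes the level set inward, while the level set moves outward at another point of the axis. Then the section by the $w_1$-line is cut in two.

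So $\C$-convexity forces an inequality between the values of $\gamma$ at two jets with different base points, gradients and Hessians (Proposition \ref{prop:main}). The two jets are related through a projective involution. This lets us close up chains of inequalities, which then become equalities and determine $\gamma$.

\subsection{Notation and Conventions}

A \emph{jet} is a real $2$-jet with nonzero gradient. We identify a jet at $z_0$ with its Taylor polynomial in $z-z_0$,
\[
j=r+\Ree p+S,
\]
where $r\in\R$, $p\neq0$ is a complex linear form and $S$ is a real quadratic form. It is strongly $\C$-convex when $S$ is positive definite on $\ker p$.

A continuous $\Phi$ is a \emph{viscosity solution} \cite{CIL} if $\MF[v]\geq0$ (respectively $\leq0$) at each point where a $C^2$ function $v$ with $Dv\neq0$ touches $\Phi$ from above (respectively below).

For $w\in\C^n$ we write
\[
w_1=x+\iu s,\quad w_n=t+\iu y,\quad w'=(w_2,\dots,w_n),\quad w''=(w_2,\dots,w_{n-1}).
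\]
The variable $w''$ is absent when $n=2$.

\section{The Auxiliary Functions and Projective Charts}

\subsection{The Functions $\gamma$ and $\gamma_0$}

For a jet $j$, put $j_c=j-\frac c2(\Ree p)^2$ and
\[
\gamma(j)=\inf\{c\in\R:\ \MF(j_c)<0\}\in[-\infty,\infty].
\]
The continuity and ellipticity of $\MF$ give the following properties.
\begin{itemize}
\item[(G1)] $\gamma$ is nondecreasing in $S$, and $\gamma(j_c)=\gamma(j)-c$.
\item[(G2)] $\gamma$ is upper semicontinuous.
\item[(G3)] If $c>\gamma(j)$, then $\MF(j_c)<0$. If $c<\gamma(j)$, then $\MF(j_c+P)>0$ for every positive definite quadratic form $P$.
\end{itemize}

Suppose the jet $j$ of $v$ is strongly $\C$-convex. Then $(v_{i\bar j})$ is positive on $\ker p$, so $c\mapsto\det(v_{i\bar j}+cv_iv_{\bar j})$ is affine with positive slope. Denote its zero by $-\gamma_0(j)$. The function $\gamma_0$ is continuous, and $\gamma_0(j_c)=\gamma_0(j)-c$. Our goal is to show that
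\begin{align}\label{eq:goal}
\gamma(j)=\gamma_0(j)+g(r)\qquad\text{for all strongly $\C$-convex jets.}
\end{align}

Call a real quadratic form $Q\geq0$ \emph{transversal} if its kernel is a complex line not contained in $\ker p$.

\begin{lemma}[Normal Form]\label{lem:normal}
The strongly $\C$-convex jets with $\gamma_0=0$ are exactly the jets
\begin{align}\label{eq:normal}
r+\Ree(p-p\psi)+Q,
\end{align}
where $\psi$ is a complex linear form and $Q$ is transversal.
\end{lemma}

\begin{proof}
If $\gamma_0=0$, the Hermitian part of $S$ is degenerate and is positive on $\ker p$. So its kernel is a complex line complementary to $\ker p$. Let $\pi$ be the projection onto $\ker p$ along this line, and let $Q=S\circ\pi$. Then $S-Q$ is pluriharmonic and vanishes on $\ker p$, so it equals $-\Ree(p\psi)$ for some $\psi$. The converse is clear.
\end{proof}

\subsection{Projective Charts}

A \emph{chart} centered at $z_0\in\C^n$ is a projective coordinate system $w=w(z)$ with $w(z_0)=0$. Thus
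\begin{align}\label{eq:chart}
z=z_0+\frac{w_1X_1+\dots+w_nX_n}{1-\phi_1w_1-\dots-\phi_nw_n}
\end{align}
for a basis $X_1,\dots,X_n$ of $\C^n$ and numbers $\phi_k\in\C$. Charts preserve complex lines and hyperplanes. They also preserve strong $\C$-convexity, since this says that a function has a nondegenerate minimum on its complex tangent hyperplane.

We call $w$ \emph{admissible} if $\Ree\phi_1\neq0$. Then $|1-\iu s\phi_1|\geq|\Ree\phi_1|/|\phi_1|$ for all real $s$. So for some $d>0$, \eqref{eq:chart} maps the whole infinite tube
\begin{align}\label{eq:tube}
\{|x|\leq d,\ |w'|\leq d\}
\end{align}
into $\C^n$.

Given $\mu>0$ and $l\in\R$, let
\begin{align*}
h(w)&=\Ree(w_n-\mu w_n^2)+|w''|^2,\\
Mw&=\frac{(-w_1,\ w'',\ w_n+w_1)}{1-2\mu w_1},\qquad T_lw=(w_1-\iu l,\ w').
\end{align*}
Direct computation shows that $M$ is an involution and that
\begin{align}\label{eq:hM}
h(Mw)=h(w)+x+\mu(x^2-s^2)+O(|w|^3).
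\end{align}

If $w$ is a chart, then $Mw$ is a chart with the same center, and its first coefficient is $2\mu+\phi_n-\phi_1$. We call $w$ \emph{regular} if both $w$ and $Mw$ are admissible:
\begin{align}\label{eq:regular}
\Ree\phi_1\neq0,\qquad 2\mu+\Ree(\phi_n-\phi_1)\neq0 .
\end{align}
If $w$ is admissible, then $T_lw$ is a chart with coefficients $\phi_k/(1-\iu l\phi_1)$. So $T_lw$ is admissible for every $l$, and it is regular when $|l|$ is large.

From now until the end of Section \ref{sec:steps}, the value $r$ is fixed. For a function $f$ with $f(0)=0$ and $Df(0)\neq0$, we denote by $\gamma_w[f]$ the value of $\gamma$ on the jet of $r+f(w(z))$ at the center of $w$.

\section{Barrier Estimate in a Thin Ring}

\begin{lemma}\label{lem:barrier}
Let $v$ be $C^2$ near $z_0$, with $v(z_0)=r$ and $Dv(z_0)\neq0$. Let $B$ be a sufficiently small closed ball centered at $z_0$, and let $\eps>0$ be sufficiently small depending on $\MF$, $v$ and $B$. Suppose $\Phi$ solves Problem \ref{prob} in some ring, with $c_0=r-\eps$ and $c_1=r+\eps$.
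\begin{itemize}
\item[(a)] Suppose $\MF[v](z_0)>0$, and $v\leq c_k+\eps^3$ on $B\cap\overline{\Omega_k}$ for $k=0,1$. Then $D_r$ contains no point $z_1\in\frac12B$ with $v(z_1)\geq r-\eps^3$.
\item[(b)] Suppose $\MF[v](z_0)<0$, and $v\geq c_k-\eps^3$ on $B\setminus\Omega_k$ for $k=0,1$. Then $z_0\in D_r$.
\end{itemize}
\end{lemma}

\begin{proof}
We may take $r=0$. For (a), let
\[
V=v+\beta(\eps^2-v^2)-\beta|z-z_1|^2-2\eps^3 .
\]
Choose first $\beta>0$, then $B$, and then $\eps$ small. Then $DV\neq0$ and $\MF(z,\tau,DV,D^2V)>0$ for $z\in B$ and $|\tau|\leq\eps$. Hence $\Phi-V$ has no local minimum in the interior of $B\cap\MR$.

The map $\tau\mapsto\tau+\beta(\eps^2-\tau^2)$ fixes $\pm\eps$, and its derivative lies in $(0,2)$ for $|\tau|<1/(2\beta)$. Therefore $V\leq c_k-\beta|z-z_1|^2$ on $B\cap\overline{\Omega_k}$. This gives $V\leq\Phi$ on $B\cap\partial\MR$. It also gives $V\leq-\eps\leq\Phi$ on $\partial B\cap\overline\MR$, because there $|z-z_1|$ is at least half the radius of $B$. So $V\leq\Phi$ on $B\cap\overline\MR$.

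The point $z_1$ is not in $\overline{\Omega_0}$, since $v(z_1)>-\eps+\eps^3$. If it is in $\overline\MR$, then $\Phi(z_1)\geq V(z_1)\geq\beta\eps^2-4\eps^3>0$. This proves (a).

For (b), the same argument with reversed signs gives
\[
\Phi\leq v-\beta(\eps^2-v^2)+\beta|z-z_0|^2+2\eps^3\qquad\text{on }B\cap\overline\MR .
\]
Since $v(z_0)<\eps-\eps^3$, we have $z_0\in\Omega_1$. So either $z_0\in\Omega_0$, or $\Phi(z_0)\leq-\beta\eps^2+2\eps^3<0$.
\end{proof}

\section{The Main Inequality}

\begin{proposition}\label{prop:main}
Suppose $\MF$ preserves $\C$-convexity. Then for every admissible chart $w$, all $\mu,a>0$ and all real $l\neq0$,
\begin{align}\label{eq:main}
\gamma_{Mw}\Big[h+ax^2+\frac\mu2s^2\Big]\ \leq\ \gamma_{T_lw}\Big[h+\frac{4}{\mu l^2}x^2\Big].
\end{align}
\end{proposition}

\begin{proof}
Put $\delta=\mu/4$. Suppose \eqref{eq:main} fails. By \eqref{eq:hM}, there is a real number $c$ with
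\begin{align}\label{eq:contra}
\gamma_{T_lw}\Big[h+\frac{x^2}{\delta l^2}\Big]<c<\gamma_w\big[h+x+(a+\mu)x^2-2\delta s^2\big].
\end{align}
We will construct a $\C$-convex ring in which $D_r$ has a disconnected section. We work in the coordinates $w$, and we apply $\MF$ after transferring functions to the coordinates $z$.

\medskip\noindent{\bf Step 1. Two test functions.}
For $\lambda>1$ and $N>0$, let
\begin{align*}
h_\lambda&=h+(\lambda-1)(\mu|w_n|^2+|w''|^2),\\
H&=h_\lambda+Nt^2=t+Kt^2+\lambda(\mu y^2+|w''|^2),\qquad K=N+(\lambda-2)\mu,\\
q&=(a+\mu+1)x^2+N(2tx+x^2),\\
\sigma(\tau)&=r+\tau-(N+c/2)\tau^2 .
\end{align*}
Define $v^-$ near $e=(\iu l,0,\dots,0)$ and $v^+$ near $0$ by
\[
v^-=\sigma\Big(H+\frac{x^2}{\delta s^2}\Big),\qquad v^+=\sigma\big(H+x+q-\delta s^2\big).
\]
Their Taylor polynomials at $e$ and at $0$ are, respectively,
\[
r+h_\lambda+\frac{x^2}{\delta l^2}-\frac c2t^2,\qquad
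r+h_\lambda+x+(a+\mu+1)x^2-\delta s^2-\frac c2(t+x)^2 .
\]
Neither depends on $N$. By the first inequality of \eqref{eq:contra}, (G3) and continuity, we can fix $\lambda$ close to $1$ so that $\MF[v^-](e)<0$. The second polynomial is $j_c+P$, where $j$ is the jet on the right of \eqref{eq:contra} and $P=(h_\lambda-h)+x^2+\delta s^2$ is positive definite. So $\MF[v^+](0)>0$ by (G3).

\medskip\noindent{\bf Step 2. The ring.}
We have the identity
\begin{align}\label{eq:H}
1+4KH=(1+2Kt)^2+4K\lambda(\mu y^2+|w''|^2).
\end{align}
Let $d$ be as in \eqref{eq:tube}. Fix $N$ so large that $K\geq\max\{1,\lambda\mu\}$ and that $H\leq1/(4K)$ implies $|w'|<d$. Fix a smooth, even, convex function $\Theta(x)\geq0$ which vanishes near $0$ and exceeds $1$ for $|x|\geq d$. For small $\eps,\eta>0$, let $m=\eta+\delta s^2$ and
\begin{align}\label{eq:rho}
\rho=H(w')+\frac{x^2}{m}+\Theta(x)+2\eps\big((1+\eta ls)^2-1\big).
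\end{align}
Let $c_0=r-\eps$ and $c_1=r+\eps$, and let $\tau_k$ be the solution of $\sigma(\tau_k)=c_k$ near $0$. For small $\eps$ we have $-2\eps<\tau_0<0<\tau_1<2\eps$ and $4\eps\leq1/(4K)$. Define
\[
\Omega_k=\{\rho<\tau_k\}.
\]

The function $\rho$ tends to $+\infty$ at infinity. Its derivative $\rho_x=2x/m+\Theta'(x)$ vanishes only for $x=0$. It follows that $\rho$ has exactly one critical point, where $\rho=-1/(4K)-2\eps$. So $\Omega_0$ and $\Omega_1$ are bounded, connected and smooth, and $\overline{\Omega_0}\subset\Omega_1$. On $\overline{\Omega_1}$ we have
\begin{align}\label{eq:Hsmall}
H\leq4\eps\leq\frac1{4K},\qquad\Theta\leq4\eps+\frac1{4K}<1 .
\end{align}
Thus $\overline{\Omega_1}$ is a compact subset of the tube \eqref{eq:tube}, and the $\Omega_k$ are bounded domains in the coordinates $z$ as well.

\medskip\noindent{\bf Step 3. The ring is $\C$-convex.}
Let $\zeta=(\zeta_1,\zeta')\neq0$ be a vector with $\partial\rho(\zeta)=0$ at a point of $\overline{\Omega_1}$. Write $\zeta_1=\alpha+\iu\beta$ and $\|\zeta'\|^2=\lambda(\mu|\zeta_n|^2+|\zeta''|^2)$. Since $K\geq\lambda\mu$, $\Theta''\geq0$ and $m''=2\delta$,
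\begin{align}\label{eq:hess}
D^2\rho(\zeta,\zeta)\geq2\|\zeta'\|^2+\frac2m\Big(\alpha-\frac{xm'}m\beta\Big)^2-2\delta\frac{x^2}{m^2}\beta^2+4\eps\eta^2l^2\beta^2 .
\end{align}
The tangency condition controls the negative term. It reads
\[
-(\rho_x-\iu\rho_s)\zeta_1=(1+2Kt-2\iu\lambda\mu y)\zeta_n+2\lambda\,\overline{w''}\cdot\zeta''.
\]
We have $|\rho_x|\geq2|x|/m$, because $x\Theta'(x)\geq0$. So the Cauchy-Schwarz inequality, \eqref{eq:H} and \eqref{eq:Hsmall} give
\[
\frac{4x^2}{m^2}\beta^2\leq\Big(\frac{(1+2Kt)^2}{\lambda\mu}+4\lambda(\mu y^2+|w''|^2)\Big)\|\zeta'\|^2
\leq\frac{1+4KH}{\lambda\mu}\|\zeta'\|^2\leq\frac2\mu\|\zeta'\|^2 .
\]
Hence the negative term of \eqref{eq:hess} is at least $-\frac14\|\zeta'\|^2$, and $D^2\rho(\zeta,\zeta)>0$. So both domains are strongly $\C$-convex, for every $\eta>0$.

\medskip\noindent{\bf Step 4. A disconnected section.}
Fix small balls $B^-$ about $e$ and $B^+$ about $0$ to which Lemma \ref{lem:barrier} applies, for $v^-$ and $v^+$ respectively. We take them so small that $\Theta=0$ on both, that $|q|\leq|x|$ on $B^+$, and that the arguments of $\sigma$ stay in an interval about $0$ where $\sigma$ increases. Next fix $\eps$ small. Finally take $\eta$ small, and let $\Phi$ be any solution of Problem \ref{prob} in the resulting ring.

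As $\eta\to0$, $\rho$ converges to $H+x^2/(\delta s^2)$ uniformly on $B^-$. So $v^-\geq c_k-\eps^3$ on $B^-\setminus\Omega_k$, and Lemma \ref{lem:barrier}(b) gives $e\in D_r$.

At the point $e^*=(-\iu/(\eta l),0,\dots,0)$ we have $\rho=-2\eps<\tau_0$. So $e^*\in\Omega_0\subset D_r$.

On $B^+$, the inequality $x^2/m\geq2|x|-m$ gives
\[
\rho\geq H+x+q-\delta s^2-O(\eta).
\]
So $v^+\leq c_k+\eps^3$ on $B^+\cap\overline{\Omega_k}$. On the real line $\Lambda=\{s=0,\ w'=0\}$ we have $\rho\geq x^2/\eta$. Hence, for small $\eta$, the set $\Lambda\cap\Omega_1$ lies in $\frac12B^+$, and $v^+\geq r-\eps^3$ on it. By Lemma \ref{lem:barrier}(a), $D_r$ does not meet $\Lambda$.

But $\Lambda$ separates $e$ from $e^*$ in the complex line $\{w'=0\}$. So the section of $D_r$ by this line is disconnected, and the same is true in the coordinates $z$. This contradicts the assumption on $\MF$.
\end{proof}

\section{Identifying the Equation}

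In this section we assume that $\MF$ preserves $\C$-convexity, and we prove Theorem \ref{thm:main}(i).

\subsection{Proving \eqref{eq:goal}}\label{sec:steps}

\begin{lemma}\label{lem:loop}
Let $w$ be a regular chart. Then for $l\neq0$,
\begin{align}\label{eq:transport}
\gamma_w\Big[h+\frac\mu2|w_1|^2\Big]\leq\gamma_{T_lw}\Big[h+\frac4{\mu l^2}|w_1|^2\Big].
\end{align}
Moreover, $\gamma_w[h+b|w_1|^2]$ does not depend on $b\in(0,\mu/2]$.
\end{lemma}

\begin{proof}
For small real $k\neq0$, let $w^k=MT_kMw$. These charts converge to $w$ as $k\to0$, so they are admissible. Also $Mw^k=T_kMw$. Apply Proposition \ref{prop:main} to $Mw$, with $a=\mu/2$ and with $k$ in place of $l$. Then apply it to $w^k$, with $a=4/(\mu k^2)$. Using (G1), we get
\[
\gamma_w\Big[h+\frac\mu2|w_1|^2\Big]\leq\gamma_{Mw^k}\Big[h+\frac4{\mu k^2}x^2\Big]\leq\gamma_{T_lw^k}\Big[h+\frac4{\mu l^2}x^2\Big].
\]
Let $k\to0$. By (G2) and (G1), this gives \eqref{eq:transport}.

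Given $b\in(0,\mu/2]$, take $l$ so large that $T_lw$ is regular and $4/(\mu l^2)\leq b$. Apply \eqref{eq:transport} to $(w,l)$ and then to $(T_lw,-l)$:
\[
\gamma_w\Big[h+\frac\mu2|w_1|^2\Big]\leq\gamma_{T_lw}\Big[h+\frac\mu2|w_1|^2\Big]\leq\gamma_w\big[h+b|w_1|^2\big].
\]
The opposite inequality follows from (G1).
\end{proof}

We now translate this into the normal form. Write $\gamma(z_0,p,\psi,Q)$ for the value of $\gamma$ on the jet \eqref{eq:normal} at $z_0$. For a chart \eqref{eq:chart}, let $\ell_1,\dots,\ell_{n-1},p$ be the basis dual to $X_1,\dots,X_n$. Then, as functions of $z-z_0$,
\begin{align}\label{eq:data}
w=\frac{(\ell_1,\dots,\ell_{n-1},p)}{1+\psi-\mu p}
\end{align}
for a unique linear form $\psi$. Here $\phi_1=\psi(X_1)$ and $\phi_n=\psi(X_n)-\mu$. We call $(z_0,p,\psi)$ the \emph{data} of $w$. Expanding \eqref{eq:data} gives
\begin{align}\label{eq:dictionary}
\gamma_w\big[h+b|w_1|^2\big]=\gamma\big(z_0,p,\psi,\ b|\ell_1|^2+|\ell_2|^2+\dots+|\ell_{n-1}|^2\big).
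\end{align}
The data of $Mw$ are $(z_0,\ p+\ell_1,\ \psi-\mu\ell_1)$. Let $\mathcal O$ be the set of linearly independent pairs $(p,\psi)$. For an admissible chart, $(p,\psi)\in\mathcal O$.

\medskip\noindent{\bf Step 1. Independence of $Q$.}
Fix $z_0$ and $(p,\psi)\in\mathcal O$. Take any $X_n$ with $p(X_n)=1$, and a basis $X_1,\dots,X_{n-1}$ of $\ker p$ with $\Ree\psi(X_\alpha)\neq0$ for each $\alpha<n$. For all large $\mu$, the chart \eqref{eq:data} is regular. This remains true if we permute $X_1,\dots,X_{n-1}$ or multiply them by positive numbers. So by Lemma \ref{lem:loop} and \eqref{eq:dictionary}, $\gamma(z_0,p,\psi,\sum b_\alpha|\ell_\alpha|^2)$ is independent of each $b_\alpha>0$.

Every transversal form with kernel $\C X_n$ lies between two such sums. By (G1), $\gamma(z_0,p,\psi,Q)$ depends on $Q$ only through its kernel.

Now let $Q$ and $\tilde Q$ be any two transversal forms. For $\eps>0$ the form $Q+\eps|p|^2$ is positive definite, so it dominates a positive multiple of $\tilde Q$. Hence
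\[
\gamma(z_0,p,\psi,\tilde Q)\leq\gamma(z_0,p,\psi,Q+\eps|p|^2).
\]
Let $\eps\to0$, use (G2), and then exchange $Q$ and $\tilde Q$. We conclude that
\[
\gamma(z_0,p,\psi,Q)=G(z_0,p,\psi)
\]
for all transversal $Q$, where $G$ is upper semicontinuous on $\C^n\times\mathcal O$.

\medskip\noindent{\bf Step 2. Independence of $p$ and $\psi$.}
Let $w$ be regular. By Proposition \ref{prop:main} and (G1), the value of $G$ on the data of $Mw$ is at most its value on the data of $T_lw$. Let $l\to0$, and then exchange the roles of $w$ and $Mw$. We get
\begin{align}\label{eq:move}
G(z_0,\ p+\ell,\ \psi-\mu\ell)=G(z_0,p,\psi)
\end{align}
whenever $\ell=\ell_1$ can be completed to a regular chart \eqref{eq:data}.

For fixed $\mu$, this condition is open in $(p,\psi,\ell)$. For fixed $(p,\psi)\in\mathcal O$, it holds for a dense set of $\ell$. To see this, choose a complex $2$-plane $E$ on which $p$ and $\psi$ are independent, and let $\ell_2,\dots,\ell_{n-1}$ span its annihilator. Write $\ell|_E=\alpha p+\beta\psi$. Then the condition holds if
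\[
\beta\neq0,\qquad\Ree\frac1\beta\neq0,\qquad\Ree\frac{1+\alpha}\beta\neq\mu .
\]

Apply \eqref{eq:move} with $\mu=1$ and then with $\mu=2$. This gives
\[
G(z_0,\ p+\ell+\tilde\ell,\ \psi-\ell-2\tilde\ell)=G(z_0,p,\psi)
\]
for a dense open set of pairs $(\ell,\tilde\ell)$. So each value of $G(z_0,\cdot,\cdot)$ is taken on a dense open subset of $\mathcal O$. Any two such subsets intersect. Therefore $G=G(z_0)$.

\medskip\noindent{\bf Step 3. Independence of $z_0$.}
Given $z_1\neq z_0$, take a chart \eqref{eq:chart} with $\phi_1=\phi_n=1$ and $\iu X_1=(1-\iu)(z_1-z_0)$. It is regular, and $T_1w$ is centered at $z_1$. So \eqref{eq:transport} gives $G(z_0)\leq G(z_1)$. By symmetry, $G$ is a constant $g(r)\in[-\infty,\infty]$.

By Lemma \ref{lem:normal} and (G1), we have proved \eqref{eq:goal} for each strongly $\C$-convex jet $j$ such that $j_{\gamma_0(j)}$ has a normal form with $(p,\psi)\in\mathcal O$. For fixed $z_0$ and $p$, such jets are dense among the strongly $\C$-convex ones. Since $\gamma$ is monotone in $S$ and $\gamma_0$ is continuous, \eqref{eq:goal} holds for all strongly $\C$-convex jets.

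\subsection{Proving Theorem \ref{thm:main}(i)}\label{sec:finish}

Let $j$ be strongly $\C$-convex. If $\gamma_0(j)+g(r)<0$, then $\MF(j)<0$ by (G3). If $\gamma_0(j)+g(r)>0$, then $\gamma(j-\eps|z-z_0|^2)>0$ for small $\eps$, and (G3) gives $\MF(j)>0$. If $\gamma_0(j)+g(r)=0$, then $\MF(j)=0$ by continuity. This is \eqref{eq:sign}. It shows that the sets $\{g>c\}$ and $\{g<c\}$ are open, so $g$ is continuous.

It remains to see that $g$ is not identically $+\infty$ or $-\infty$ on an interval $[c_0,c_1]$. Let $\Phi$ solve Problem \ref{prob} in $\{1<|z|<2\}$. The functions
\begin{align}\label{eq:radial}
\underline v=c_0+(c_1-c_0)(1-|z|^{-k}),\qquad\overline v=c_0+(c_1-c_0)(|z|/2)^k
\end{align}
have strongly $\C$-convex jets, and $\underline v\leq\Phi\leq\overline v$ on the boundary. Inside the ring, $\underline v\to c_1$ and $\overline v\to c_0$ as $k\to\infty$. So for large $k$, $\Phi-\underline v$ has an interior minimum and $\Phi-\overline v$ has an interior maximum. At the first point \eqref{eq:sign} gives $g(\Phi)<+\infty$, and at the second it gives $g(\Phi)>-\infty$. \qed

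\section{The Converse and the Applications}

\subsection{Proving Theorem \ref{thm:main}(ii)}

We have $\chi'>0$ and $\chi(v)_{i\bar j}=\chi'(v)\,(v_{i\bar j}+g(v)v_iv_{\bar j})$. So \eqref{eq:sign} has two consequences at a point $z_0$ where $Dv\neq0$.
\begin{itemize}
\item[(A)] If the jet of $v$ is strongly $\C$-convex and $(\chi(v)_{i\bar j})>0$, then $\MF[v]>0$.
\item[(B)] If $(\chi(v)_{i\bar j})$ has a negative eigenvalue, then $\MF[v]<0$.
\end{itemize}
For (B), choose a negative direction $Y\notin\ker\partial v$, and add to $v$ a large multiple of the squared distance to $z_0+\C Y$. This does not decrease $\MF$. The new jet is strongly $\C$-convex, and its determinant in \eqref{eq:sign} is negative.

By (A), the functions $\chi^{-1}(U_\nu)$ from Theorem \ref{thm:Hu} are subsolutions. So is their uniform limit $\chi^{-1}(U)$. Suppose $v$ touches $\chi^{-1}(U)$ from below at $z_0$, with $\MF[v]>0$. Applying (B) to $v-\eps|z-z_0|^2$ shows that $\chi(v)$ is strictly plurisubharmonic near $z_0$. This contradicts the maximality of $U$. So $\chi^{-1}(U)$ solves Problem \ref{prob}, and its sublevel sets are $\C$-convex by Theorem \ref{thm:Hu}.

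Now let $\Phi$ be any solution, and put $W=\chi(\Phi)$. By (A), $W-U_\nu$ has no interior minimum. Hence $W\geq U$. To get $W\leq U$, it suffices to show that $W$ is plurisubharmonic.

Suppose it is not. Then $W-v$ has a strict local maximum at some $z_0$, for a quadratic polynomial $v$ whose real Hessian is nondegenerate and whose complex Hessian has a negative eigenvalue. For small $e\in\C^n$, the function $W-v(\cdot-e)$ attains its maximum over a fixed small ball about $z_0$ at an interior point $z_e$. By (B), $Dv(z_e-e)=0$. Since $v$ has only one critical point, $z_e=z_0+e$. Therefore $W(z)-W(z')\leq C|z-z'|^2$ for all $z,z'$ near $z_0$, and $W$ is constant there. Then $v$ has a local minimum at $z_0$, which is a contradiction. \qed

\subsection{Proving Corollary \ref{cor}}

(a) Suppose $\MF$ preserves $\C$-convexity. Choose $r$ with $g(r)$ finite, and let $j=r+\Ree p-\frac12g(r)(\Ree p)^2$. By Lemma \ref{lem:normal} and \eqref{eq:sign},
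\[
\MF(j+Q)=\MF(j+2Q)=0\qquad\text{for every transversal }Q.
\]
This excludes the strictly increasing operators. If $\MF$ is affine in $D^2u$, its linear part vanishes on every transversal form. But the sum of two transversal forms with different kernels is positive definite, which contradicts ellipticity.

(b) Suppose $\MF=\MF(D^2u)$ preserves $\C$-convexity. Rescaling the gradient in \eqref{eq:sign} shows that $g=0$, in any dimension. By (B), $\MF<0$ where $\lambda_{\min}(u_{i\bar j})<0$. Suppose $(u_{i\bar j})>0$ and $n=2$. The holomorphic quadratic form $\sum u_{ij}z^iz^j$ vanishes on some line $\ker p$. With this $p$ the jet is strongly $\C$-convex, so $\MF>0$. By continuity, $\MF=0$ in the remaining case. The converse is Theorem \ref{thm:main}(ii).

(c) These equations are solvable in every $\C$-convex ring. This is classical for the first three. For the complex $k$-Hessian equation it follows from Perron's method and the comparison theorem of \cite{HL}, with $U$ and the harmonic solution as barriers. None of the equations satisfies the conclusion of Theorem \ref{thm:main}(i). For the first three, this is the proof of (a). For the last, we would have $g=0$, whereas $\mathrm{diag}(1,\dots,1,0)$ is strictly $k$-positive. Remark \ref{rem} now gives the ring. \qed

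\subsection{Proving Theorem \ref{thm:axiom}}

We extract an equation from the comparison property, in the spirit of \cite{CMS}. Let $\mathcal S$ be the family of all functions $\lambda\,\Phi_\MR\circ T+c$, restricted to the interiors of their domains. Let $E$ be the set of pairs $(p,S)$, $p\neq0$, such that $\Ree p+S$ touches a member of $\mathcal S$ from above at the origin. Define
\[
\MF(p,S)=\sup\{\tau:\ (p,S-\tau|z|^2)\in E\}.
\]
Then $\MF$ is nondecreasing in $S$, and $\MF(p,S+\tau|z|^2)=\MF(p,S)+\tau$. It is unitarily invariant and positively homogeneous of degree one in $(p,S)$.

If $v$ touches a member of $\mathcal S$ from above, then $\MF[v]\geq0$. If $v$ touches $u\in\mathcal S$ from below, then $\MF[v]\leq0$, since otherwise $\tilde u-u$ would have a strict local maximum for some $\tilde u\in\mathcal S$. Contacts of both kinds occur with nonzero gradient, as the functions \eqref{eq:radial} show. Unitary maps and positive scalars act transitively on $\{p\neq0\}$. So $\MF$ is finite everywhere, Lipschitz in $S$, and continuous.

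Thus $\MF$ is an elliptic operator, and $c_0+(c_1-c_0)\Phi_\MR$ solves Problem \ref{prob}. So $\MF$ preserves $\C$-convexity. By Theorem \ref{thm:main}(i), \eqref{eq:sign} holds with a real constant $g$, and $g=0$ by homogeneity. The uniqueness in Theorem \ref{thm:main}(ii) gives $\Phi_\MR=U$. \qed

\end{document}
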